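\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3.8cm,bottom=3.8cm,right=2.9cm,left=2.9cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\G}{\mathbf{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Z}[1]{\ZZ/#1\ZZ}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Quasi-randomness via Galois rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bardestani and Mallahi-Karai bounded from below the degrees of the non-trivial and of the faithful representations of $\SL_k(\Z{p^n})$ and $\Sp_{2k}(\Z{p^n})$. We give a short proof of their theorem, with better bounds in rank at least two. The classical argument for $\SL_2(\FF_p)$ is run once, over a Galois ring whose degree is the rank of the group, and each bound is the number of units, or of square units, of such a ring. We also deduce bounds for the product-free measure of $\SL_k(\ZZ_p)$ and $\Sp_{2k}(\ZZ_p)$.
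\end{abstract}
\maketitle

\section{Introduction}

Gowers~\cite{Gowers}, answering a question of Babai and S\'os~\cite{Sos}, showed that a finite group without non-trivial representations of small degree has no large product-free subset, that is, no large subset $A$ with $A\cap A^2=\emptyset$. For groups of Lie type over finite fields, the necessary degree estimates go back to Frobenius and to Landazuri and Seitz~\cite{LS}. Bardestani and Mallahi-Karai~\cite{BM} extended them to the special linear and symplectic groups over $\Z{p^n}$. The aim of this note is to give a simpler proof of their theorem.

\begin{definition}
For a finite group $G$, let $m(G)$ be the least degree of a non-trivial complex representation of $G$, and let $m_f(G)$ be the least degree of a faithful one.
\end{definition}

As in~\cite{BM}, the prime $p$ is odd throughout.

\begin{theorem}\label{main}
Let $n\ge1$, and let $\G$, its rank $r$ and the number $e$ be as in the table below. Then
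\[
m(\G(\Z{p^n}))\ge\frac{p^r-1}{e},\qquad
m_f(\G(\Z{p^n}))\ge\frac{p^{nr}-p^{(n-1)r}}{e}.
\]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{||l|c|c||}
\hline
\G & r & e\\
\hline
\SL_2 & 1 & 2\\
\hline
\SL_k\ \ (k\ge3) & k-1 & 1\\
\hline
\Sp_{2k}\ \ (k\ge2) & k & 2\\
\hline
\end{array}
\]
\end{theorem}

In this notation the bounds of~\cite[Theorem 1]{BM} are $(p-1)p^{r-1}/e$ and $(p^n-p^{n-1})p^{(r-1)n}/e$. Ours are obtained from these by multiplying by $(1-p^{-r})/(1-p^{-1})\ge1$. Theorem~\ref{main} therefore contains that theorem, and improves on it whenever $r\ge2$.

The proof in~\cite{BM} conjugates the generators of an abelian subgroup by explicit matrices and counts the joint eigenvalues that arise. It treats the three families separately, and the symplectic family splits further into cases. A uniform proof of the bounds for $m_f$, valid for Chevalley groups in general, was later given by Bardestani, Karimianpour, Mallahi-Karai and Salmasian~\cite{BKMS}, using Heisenberg subgroups and the Stone--von Neumann theorem. Another approach is Clifford theory for congruence subgroups. It was used by Bourgain and Gamburd~\cite{BG}, whose bound for $m_f(\SL_2(\Z{p^n}))$ is slightly better than the one above when $n\ge2$, and by Magee~\cite{Magee} for $\Sp_{2k}$. For $\SL_k$ see also de Saxc\'e~\cite{Saxce}.

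Our proof enlarges the ring instead of working in higher rank. If $S$ is the Galois ring of degree $k$ over $\Z{p^n}$, then $\Sp_{2k}(\Z{p^n})$ contains $\SL_2(S)$, and the rank one argument, applied to this subgroup, already gives the full bound. Neither orbits of quadratic forms nor Heisenberg groups appear. The same count covers $\SL_k$, and it covers $m$ and $m_f$ together.

The ingredients are not new. Proposition~\ref{count} is the familiar argument for $\SL_2$ over a finite field, and is a variant of the lower bound for affine groups over local rings in~\cite[Theorem 1.5]{BMS}. For $\SL_k$ it amounts to the usual orbit count, as in~\cite{LS,BM}. The inclusion $\SL_2(\FF_{p^k})\le\Sp_{2k}(\FF_p)$ is classical, and its use for $n=1$ may well be folklore. What we have not found in the literature is the resulting proof for $\Sp_{2k}(\Z{p^n})$.

For a compact group $G$, let $\pf(G)$ be the supremum of the normalized Haar measures of its measurable product-free subsets. Theorem~\ref{main} has the following consequence.

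\begin{theorem}\label{profinite}
Let $\G$, $r$, $e$ be as above, let $N$ be the size of the matrices in $\G$, and put $h=(p^r-1)/e$. Every non-trivial continuous representation of $\G(\ZZ_p)$ has degree at least $h$, and
\[
\frac{p-1}{p^N-1}\le\pf(\G(\ZZ_p))\le h^{-1/3}.
\]
\end{theorem}

\begin{remark}
This recovers~\cite[Theorems 2 and 5]{BM}, with one qualification. The upper bound for $\pf(\SL_k(\ZZ_p))$, $k\ge3$, is printed there as $(p^k-p^{k-1})^{-1/3}$, whereas the proof given there yields $(p^{k-1}-p^{k-2})^{-1/3}$. We take the former to be a misprint and do not prove it. Theorem~\ref{profinite} implies the latter.
\end{remark}

Section~\ref{prelim} fixes notation and recalls generators for our groups. Theorem~\ref{main} is proved in Section~\ref{characters} and Theorem~\ref{profinite} in Section~\ref{measure}.

\section{Preliminaries and notation}\label{prelim}

Put $R=\Z{p^n}$. Given $r\ge1$, choose a monic polynomial $f\in R[x]$ of degree $r$ which is irreducible modulo $p$. The \emph{Galois ring} of degree $r$ is
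\[
S=R[x]/(f).
\]
It is a free $R$-module with basis $1,x,\dots,x^{r-1}$, and $S=R$ when $r=1$. Since $S/pS$ is a field and $p$ is nilpotent, the units of $S$ are the elements outside $pS$, and every element of $S$ is a power of $p$ times a unit. For $1\le j\le n$ the ring $S/p^jS$ has $p^{jr}-p^{(j-1)r}$ units, all of which lift to units of $S$. Exactly half of them are squares: if $(s-1)(s+1)=0$, then one of the two factors is a unit, so $s=\pm1$.

We call a vector \emph{primitive} if it is non-zero modulo $p$. We regard $\Sp_{2k}(R)$ as the isometry group of a free $R$-module $M$ with an alternating form $\inn{\cdot}{\cdot}$ whose Gram matrix in some basis is $J=\left(\begin{smallmatrix}0&I_k\\-I_k&0\end{smallmatrix}\right)$. It contains the \emph{transvections}
\[
t_v(y)=y+\inn{v}{y}v\qquad(v\in M).
\]
The following facts are standard (for (b) see~\cite{Klingenberg}). We include the usual proofs so that the note is self-contained.

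\begin{lemma}\label{generators}
\begin{enumerate}
\item[(a)] For $k\ge2$, the group $\SL_k(S)$ is transitive on the primitive vectors of $S^k$, and is generated by the conjugates of the elementary matrices $I+bE_{1k}$, $b\in S$.
\item[(b)] The group $\Sp_{2k}(R)$ is generated by transvections.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A primitive column has a unit entry, so adding multiples of rows to other rows reduces it to $(1,0,\dots,0)^T$. Gaussian elimination then shows that the matrices $I+bE_{ij}$, $i\ne j$, generate. Each of these is conjugate to $I\pm bE_{1k}$ by a signed permutation matrix of determinant one.

(b) Suppose that $g\in\Sp_{2k}(R)$ fixes the first $i-1$ vectors of a basis. Let $F$ be the submodule orthogonal to these vectors, let $v$ be the $i$th basis vector, and put $w=gv$. Then $gF=F$ and $v-w\in F$. By induction on $i$, it suffices to move $w$ to $v$ by transvections $t_y$ with $y\in F$. If $c=\inn{v}{w}$ is a unit, then $t_{v-w}^a$ does this, where $ac=1$. Otherwise choose $z\in F$ with $\inn{z}{v}=1$, so that $\inn{gz}{w}=1$. One of $z$, $gz$, $z+gz$, call it $y$, pairs to a unit with both $v$ and $w$. Then $\inn{v}{t_yw}=c+\inn{y}{w}\inn{v}{y}$ is a unit, and the first case applies to $t_yg$.
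\end{proof}

\section{Characters of Galois rings}\label{characters}

All the bounds in Theorem~\ref{main} come from one count.

\begin{proposition}\label{count}
Let $G$ be a finite group, let $e\in\{1,2\}$, and let $u:(S,+)\to G$ be an injective homomorphism such that
\begin{enumerate}
\item[(i)] $u(s^eb)$ is conjugate to $u(b)$ for all $s\in S^\times$ and $b\in S$.
\end{enumerate}
Then $m_f(G)\ge(p^{nr}-p^{(n-1)r})/e$. If moreover
\begin{enumerate}
\item[(ii)] the conjugates of $u(S)$ generate $G$,
\end{enumerate}
then $m(G)\ge(p^r-1)/e$.
\end{proposition}

\begin{proof}
Let $\rho$ be a representation of $G$ of degree $d$ such that $\rho(u(S))$ has exponent $p^j>1$. Then $\rho\circ u$ is a sum of $d$ characters of $(S,+)$, and one of them, say $\psi$, has order $p^j$. For $s\in S^\times$, the representation $b\mapsto\rho(u(s^eb))$ has the same trace as $\rho\circ u$, by (i). Hence $\psi_s(b):=\psi(s^eb)$ is also among the $d$ characters.

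Suppose that $\psi_s=\psi_t$. Then $\psi$ is trivial on the ideal $(s^e-t^e)S$, which equals $p^iS$ for some $i$. As $\psi$ has order $p^j$, we get $i\ge j$, that is, $s^e\equiv t^e\pmod{p^j}$. So $d$ is at least the number of $e$th powers of units in $S/p^jS$:
\[
d\ge\frac{p^{jr}-p^{(j-1)r}}{e}.
\]
If $\rho$ is faithful, this applies with $j=n$. If $\rho$ is non-trivial and (ii) holds, it applies with some $j\ge1$.
\end{proof}

It remains to exhibit $u$.

\subsection{The special linear groups}

\begin{proof}[Proof of Theorem~\ref{main} for $\SL_k$, $k\ge3$]
Take $r=k-1$ and $e=1$, identify $S$ with the module of columns $R^{r}$, and put
\[
u(b)=\begin{pmatrix}I_r&b\\0&1\end{pmatrix}.
\]
Let $s\in S^\times$, and write $b=p^ic$ with $c\in S^\times$. The columns $c$ and $sc$ are primitive, so Lemma~\ref{generators}(a), applied over $R$, gives $T\in\SL_r(R)$ with $Tc=sc$. Conjugation by $\mathrm{diag}(T,1)$ sends $u(b)$ to $u(Tb)=u(sb)$, which proves (i). Condition (ii) is part of the same lemma.
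\end{proof}

\subsection{The symplectic groups}

We include here $\SL_2=\Sp_2$.

\begin{proof}[Proof of Theorem~\ref{main} for $\Sp_{2k}$, $k\ge1$]
Take $r=k$ and $e=2$. Let $\lambda:S\to R$ be the coefficient of $1$ in the basis $1,x,\dots,x^{k-1}$. The pairing $\lambda(ab)$ on $S$ is non-degenerate modulo $p$, because $\lambda(aa^{-1})=1$ for every unit $a$. Hence an $R$-basis $(a_i)$ of $S$ has a dual basis $(a_i^*)$. On $M=S^2$ consider the form
\[
\inn{v}{w}=\lambda(\det(v,w)).
\]
Its Gram matrix in the basis $(a_i,0)$, $(0,a_i^*)$ is $J$, and it is preserved by $\SL_2(S)$. Thus $\SL_2(S)\le G:=\Sp_{2k}(R)$. Put $u(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)\in\SL_2(S)$. Conjugation by $\mathrm{diag}(s,s^{-1})$ sends $u(b)$ to $u(s^2b)$. This proves (i), and with it the bound for $m_f$.

For (ii), let $K$ be the normal closure of $u(S)$ in $G$. By Lemma~\ref{generators}(a), $K$ contains $\SL_2(S)$, which settles the case $k=1$, and $K$ is transitive on the primitive vectors of $M$. Since $gt_vg^{-1}=t_{gv}$, all the $t_v$ with $v$ primitive have the same image $\tau$ in $G/K$. For $k\ge2$ take $v=(1,0)$ and $w=(x,0)$. The vectors $v$, $w$, $v\pm w$ are primitive and mutually orthogonal, and
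\[
t_{v+w}\,t_{v-w}=t_v^2\,t_w^2,
\]
since both sides send $y$ to $y+2\inn{v}{y}v+2\inn{w}{y}w$. Hence $\tau^2=\tau^4$. As $\tau^{p^n}=1$ and $p$ is odd, $\tau=1$. Every transvection has the form $t_{p^iy}=t_y^{p^{2i}}$ with $y$ primitive, so $K=G$ by Lemma~\ref{generators}(b).
\end{proof}

\begin{remark}
The Weil representation of $\Sp_{2k}(\FF_p)$ has a non-trivial constituent of degree $(p^k-1)/2$; see~\cite{Gerardin}. Inflating it shows that $m(\Sp_{2k}(\Z{p^n}))=(p^k-1)/2$ for every $n$.
\end{remark}

\section{Bounds for the product-free measure}\label{measure}

The first assertion and the lower bound are proved as in~\cite{BM}. For the upper bound we pass to a finite quotient, as is done there for abelian groups, and then use the argument of Gowers~\cite{Gowers}. No theory of compact operators is needed.

\begin{proof}[Proof of Theorem~\ref{profinite}]
Put $G=\G(\ZZ_p)$. The reduction $\phi_n:G\to\G(\Z{p^n})$ is onto, since elementary matrices and transvections lift. The kernels $K_n$ form a basis of neighbourhoods of the identity. Some neighbourhood of the identity in $\GL_d(\CC)$ contains no non-trivial subgroup, so a continuous representation of $G$ is trivial on some $K_n$. The first assertion now follows from Theorem~\ref{main}.

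We saw above that $\G(\FF_p)$ is transitive on the non-zero vectors of $\FF_p^N$. The stabilizer in $G$ of a line of $\FF_p^N$ is therefore an open subgroup of index $(p^N-1)/(p-1)$. Any other coset of it is product-free, which gives the lower bound.

For the upper bound let $A\subseteq G$ be product-free. By inner regularity of the Haar measure $\mu$ we may assume that $A$ is compact. Then $A$ and $A^2$ are disjoint compact sets, so $AK_n\cap A^2=\emptyset$ for large $n$. Thus $B=\phi_n(A)$ is a product-free subset of $\Gamma=\G(\Z{p^n})$, of density $\beta\ge\mu(A)$.

Give $\Gamma$ the uniform probability measure and define $\Phi\xi=1_B*\xi$ on $L^2(\Gamma)$. The operator $\Phi^*\Phi$ has trace $\beta$, preserves the space of functions of mean zero, and commutes with right translations. Each of its eigenspaces in that space is a non-trivial representation of $\Gamma$, so has dimension at least $h$. The corresponding eigenvalues are therefore at most $\beta/h$. Taking $\xi=1_B-\beta$, for which $\|\xi\|_2^2\le\beta$, we obtain
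\[
0=\inn{1_B*1_B}{1_B}=\beta^3+\inn{\Phi\xi}{1_B}\ge\beta^3-\beta\sqrt{\beta/h}.
\]
Hence $\mu(A)\le\beta\le h^{-1/3}$.
\end{proof}

\end{document}
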